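\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}

\title{Maximum Clique in Circular Arc Graphs in $O(n\log n)$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a deterministic algorithm that finds a maximum clique among $n$ circular arcs in $O(n\log n)$ time. This is the bound that Bhattacharya and Kaller asked for in 1997. It improves on the recent $O(n\log^2 n)$ bound of Moschetti, Polak, and Schmidt, and it is optimal among algorithms that access the endpoints by comparisons. Like them, we combine subproblems by multiplying Monge matrices. We introduce a measure of the difficulty of one such product, show that it telescopes over the recursion, and compute each product in linear time plus a term proportional to this measure.

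The same running time follows for maximum clique in circle graphs, circle trapezoid graphs, and polygon-circle graphs, where $n$ is the size of the model, and for preprocessing a sequence for range longest increasing subsequence queries. In each case the best previous bound was $O(n\log^2 n)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Maximum clique is NP-hard in general~\cite{Karp72}, but it is often tractable when the graph records the intersections among $n$ geometric objects. The input then consists of the objects themselves, so an algorithm can hope to finish long before it could list the edges. For intervals on a line, pairwise intersecting objects have a common point, and sorting the endpoints solves the problem in $O(n\log n)$ time.

For arcs of a circle this argument breaks down, since three arcs can intersect pairwise without having a common point. A sequence of algorithms~\cite{Hsu85,AH87,SH89} led to the $O(m+n\log n)$ bound of Bhattacharya and Kaller~\cite{BK97}, where $m$, the number of intersecting pairs, may be quadratic. They asked whether $O(n\log n)$ time suffices, as it does for intervals.

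Moschetti, Polak, and Schmidt~\cite{MPS26} came within one logarithmic factor of this bound. They reduced the problem to dominance queries on red and blue points, and answered the queries in $O(n\log^2 n)$ total time by multiplying Monge matrices. Koo and Moschetti~\cite{KM26}, building on an idea of Korogi~\cite{Kor26}, then reached the same running time with weights and for more general objects inscribed in a circle. Both papers leave $O(n\log n)$ as an open problem. The second logarithm also appears in two older bounds of Tiskin~\cite{Tis15}, for maximum clique among chords of a circle and for range longest increasing subsequence (LIS) queries.

\subsection{Our contribution}

We answer the question of Bhattacharya and Kaller in the affirmative.

\begin{restatable}{theorem}{thmArcs}\label{thm:arcs}
Given $n$ circular arcs, a maximum clique of their intersection graph can be found deterministically in $O(n\log n)$ time.
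\end{restatable}

The algorithm looks at the endpoints only to sort them, and afterwards works with $O(\log n)$-bit integers on a word RAM. Testing whether $n$ reals are distinct takes $\Omega(n\log n)$ comparisons~\cite{BenOr83} and reduces to looking for a clique of size two~\cite{MPS26}. So no algorithm that accesses the endpoints by comparisons is asymptotically faster.

\paragraph{Inscribed objects.}
An \emph{inscribed object} is the convex hull of finitely many closed arcs of a fixed circle, where an arc may be a single point. The intersection graphs of such objects include circular arc graphs, circle graphs, circle trapezoid graphs~\cite{FMW97}, and polygon-circle graphs. We save a logarithmic factor over~\cite{Tis15,MPS26,KM26} for all four classes.

\begin{restatable}{theorem}{thmObjects}\label{thm:objects}
Given inscribed objects with $n$ arcs in total, a maximum clique of their intersection graph can be found deterministically in $O(n\log n)$ time.
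\end{restatable}

\paragraph{Window matchings.}
Both theorems come from a data structure. For a set $P$ of red and blue points in the plane, the \emph{dominance graph} joins a red point to a blue point if the red one is strictly larger in both coordinates. Let $\nu(P)$ be the size of a maximum matching in this graph. Let $\nu_P(l,r)$ be the same quantity for the points of $P$ whose $x$-coordinates lie in the \emph{window} $(l,r]$, which is zero if $l\ge r$.

\begin{restatable}{theorem}{thmWindows}\label{thm:windows}
A set $P$ of $n$ red and blue points with distinct $x$- and distinct $y$-coordinates can be preprocessed deterministically in $O(n\log n)$ time so that any value $\nu_P(l,r)$ is returned in $O(\log n)$ time. A minimum vertex cover for any one window can then be listed in $O(n\log n)$ time.
\end{restatable}

As a special case, we improve the $O(n\log^2 n)$ preprocessing time of~\cite{Tis15} for range LIS.

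\begin{restatable}{corollary}{corLIS}\label{cor:lis}
A sequence of $n$ numbers can be preprocessed in $O(n\log n)$ time so that the length of a longest increasing subsequence of any contiguous range is returned in $O(\log n)$ time.
\end{restatable}

\subsection{Technical overview}

\paragraph{The divide and conquer.}
All the values $\nu_P(l,r)$ are encoded by at most $n/2$ intervals, in the sense that $\nu_P(l,r)$ counts the intervals inside the window. If a horizontal line splits $P$ into $P^\dn$ and $P^\up$, the intervals of $P$ arise from those of the two halves by a min-plus product of unit-Monge matrices. Tiskin's algorithm~\cite{Tis15} computes this product in $O(k\log k)$ time for $k$ points, which gives $O(n\log^2 n)$ overall. We keep this recursion, which is essentially that of~\cite{Tis15,MPS26}, and show that its products cannot all be difficult.

\paragraph{Spanning pairs.}
We write the product as a sequence of elementary factors ordered by $x$-coordinate. For an interval $K$ of the $x$-axis, the partial product over $K$ is again a set of intervals, and we single out those that extend beyond $K$ on both sides. Their number is exactly
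\[
\nu_P(K)-\nu_{P^\dn}(K)-\nu_{P^\up}(K).
\]
For fixed $K$ this telescopes over the recursion. We let $K$ range over a fixed tree of depth about $\sqrt{\log n}$, so the whole computation sees only $O(n\sqrt{\log n})$ such \emph{spanning pairs}. We can afford $O(\sqrt{\log n})$ time for each.

\paragraph{The rest of the product.}
The spanning pairs let us evaluate any single entry of any partial product in $2^{O(\sqrt{\log n})}$ time. This is slow, but a small number of evaluations is enough to cut the remaining work into products of size $2^{O(\sqrt{\log n})}$ and of total size $O(k)$. On such small inputs, Tiskin's algorithm runs in linear time with table lookups.

Cutting a many-factor product into small pieces along monotone boundaries is an idea from Koo's parallel algorithm~\cite{Koo24}. The table lookups are the classical simulation of a tape machine on a RAM~\cite{HPV75}, and the scale $2^{\sqrt{\log n}}$ is the one used by Chan and P\u{a}tra\c{s}cu~\cite{CP10} for range counting. The new ingredients are the telescoping bound and a merging procedure whose cost is governed by it.

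\subsection{Open problems}

\paragraph{Weights.}
We do not improve the $O(n\log^2 n)$ bound of~\cite{KM26} for arbitrary weights. With weights, the telescoping sum would control the total weight of the spanning pairs and not their number, and the small products would no longer fit in a table.

\paragraph{The model of computation.}
The lower bound does not apply if the endpoints come sorted, and we do not know whether $o(n\log n)$ time is then possible. It would also be good to avoid the lookup table. Without it, our algorithm takes $O(n\log^{3/2}n)$ time.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:reduction} reduces cliques to window queries. Section~\ref{sec:products} develops general tools for products. Section~\ref{sec:structure} relates products to matchings and proves the telescoping bound. Section~\ref{sec:merge} gives the merging procedure, and Section~\ref{sec:together} proves the results stated above.

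\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$ and take logarithms to base two. For an instance of Theorem~\ref{thm:windows}, where $n$ may be assumed to exceed any fixed constant, we set
\[
L=\lceil\sqrt{\log n}\,\rceil,\qquad H=2^L,\qquad N=H^L\ge n,\qquad g=H^c.
\]
The constant $c$ is chosen in Section~\ref{sec:merge}. The notation $\poly(H)$ stands for $O(H^{c_0})$ with an absolute exponent $c_0$ that \emph{does not depend on $c$}. In particular, $\log n\le\poly(H)$.

\paragraph{Inscribed objects.}
The \emph{gaps} of an inscribed object are the components of the circle outside its arcs. Two objects are disjoint exactly when the arcs of one lie in a single gap of the other. In particular, two arcs intersect exactly when their convex hulls do. Lengthening all arcs slightly does not change the intersection graph, so we assume that the arcs have positive length and that all endpoints are distinct. This is just a tie-breaking rule for the initial sort.

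\paragraph{Matchings and counting.}
By K\H{o}nig's theorem, a maximum matching and a minimum vertex cover of a bipartite graph have the same size. We also use the following form of Dilworth's theorem.

\begin{fact}[Fulkerson~\cite{Ful56}]\label{fact:dilworth}
Let $\prec$ be a strict partial order on a finite set $V$. Form a bipartite graph on two copies of $V$ by joining the first copy of $u$ to the second copy of $v$ whenever $u\prec v$, and let $\nu$ be the size of its maximum matching. A maximum antichain has $|V|-\nu$ elements. For any minimum vertex cover, the elements with no copy in the cover form such an antichain.
\end{fact}

\begin{fact}\label{fact:count}
Given $m\le n$ points sorted by each coordinate, in $O(m+m\log(m+1)/L)$ time we can build a structure that counts the points in any axis-parallel rectangle in $\poly(H)$ time. The construction time is always $O(mL)$, and it is $O(m)$ if $m\le g$.
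\end{fact}
\begin{proof}
Build a balanced $H$-ary tree on the first coordinate. Each node stores its points sorted by the second coordinate, which takes $O(m)$ time per level if we distribute the lists from the root down. A query makes binary searches in $O(H)$ nodes per level.
\end{proof}

\section{Reduction to window queries}\label{sec:reduction}

The first step is the sweep of~\cite{MPS26}, as extended to other inscribed objects in~\cite{KM26}. We include a proof in the language of matchings.

Cut the circle at a point $\phi$ that is not an endpoint, and regard the rest as a line. The \emph{span} of an object is the whole line if the object contains $\phi$, and otherwise the smallest interval containing its arcs. A gap is \emph{inner} if it does not contain $\phi$. The inner gaps of an object lie in its span. Create a red point $(a,-b)$ for each span $[a,b]$ other than the whole line, and a blue point $(a,-b)$ for each inner gap $(a,b)$. These points have distinct coordinates on each axis. A red point dominates a blue point exactly when the span lies in the gap.

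For a position $\theta$ that is not an endpoint, let $\mathcal T_\theta$ be the set of objects whose span contains $\theta$. Let $Q_\theta$ be the set of points in the quadrant $x\le\theta$, $y\le-\theta$.

\begin{lemma}\label{lem:sweep}
Every clique is contained in some $\mathcal T_\theta$. A maximum clique in $\mathcal T_\theta$ has size $|\mathcal T_\theta|-\nu(Q_\theta)$. For any minimum vertex cover of $Q_\theta$, the objects of $\mathcal T_\theta$ with no point in the cover form such a clique.
\end{lemma}
\begin{proof}
Objects with disjoint spans are disjoint. So the spans of a clique intersect pairwise, and they share a point $\theta$. As the endpoints are distinct, $\theta$ can be chosen not to be one of them.

For $T,T'\in\mathcal T_\theta$, write $T\prec T'$ if the span of $T'$ lies in an inner gap of $T$. This is a strict partial order, and comparable objects are disjoint. Conversely, let $T$ and $T'$ be disjoint. Then the arcs of $T'$ lie in a gap $G$ of $T$, the arcs of $T$ lie in a gap $G'$ of $T'$, and $G\cup G'$ is the whole circle. If both gaps contained $\phi$, the two spans would be their complements and could not both contain $\theta$. So one of the gaps is inner, and the objects are comparable. The cliques in $\mathcal T_\theta$ are therefore the antichains of $\prec$.

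The points of $Q_\theta$ come from the spans and inner gaps that contain $\theta$. Each belongs to an object of $\mathcal T_\theta$, and each object has at most one of each color. A gap witnessing $T\prec T'$ contains $\theta$. Hence the dominance graph of $Q_\theta$ is the graph of Fact~\ref{fact:dilworth}, up to isolated vertices.
\end{proof}

Next we turn quadrants into windows. Replace the coordinates by their ranks, so that they lie in $[n]$. For each red point $(x,y)$, add a blue \emph{helper} at $(y-n,\,y-\frac12)$, and call the enlarged set $P$.

\begin{lemma}\label{lem:quadrant}
For integers $0\le X,Y\le n$, let $Q$ be the set of original points with $x\le X$ and $y\le Y$, and let $F$ be the set of red points with $x\le X$ and $y>Y$. Then $\nu_P(Y-n,X)=\nu(Q)+|F|$. Every minimum vertex cover for this window intersects $Q$ in a minimum vertex cover of $Q$.
\end{lemma}
\begin{proof}
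The window contains the original points with $x\le X$ and the helpers above height $Y$. Each of its edges either lies in $Q$ or has its red point in $F$, which gives the upper bound. The points of $F$ and their helpers form $|F|$ disjoint edges outside $Q$, which gives the lower bound. A cover spends at least $|F|$ vertices on those edges, so a minimum cover has at most $\nu(Q)$ vertices in $Q$.
\end{proof}

\section{Products of diagrams}\label{sec:products}

A \emph{diagram} $D$ is a finite set of integer pairs $(s,e)$ in which the \emph{starts} $s$ are distinct and the \emph{ends} $e$ are distinct. The two coordinates of a pair are \emph{partners} in $D$. For $l,r\in\mathbb Z\cup\{\pm\infty\}$, let
\[
D(l,r)=|\{(s,e)\in D: s>l,\ e\le r\}|.
\]
This function determines $D$. The \emph{marginals} $D(l,\infty)$ and $D(-\infty,r)$ depend only on the sets of starts and ends. Given diagrams $D_1,\dots,D_p$, no two of which share a start or share an end, define
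\begin{equation}\label{eq:phi}
\varphi_i(l,r)=\sum_{h<i}D_h(l,\infty)+D_i(l,r)+\sum_{h>i}D_h(-\infty,r)\qquad(i\in[p]).
\end{equation}

\subsection{The product}

The following lemma is the combining step of Tiskin's multiplication algorithm~\cite{Tis15}, in the many-factor form of~\cite{Koo24}. We prove it because we need the details.

\begin{lemma}\label{lem:product}
There is a diagram $D$, with the same starts and ends as $D_1\cup\dots\cup D_p$, such that $D(l,r)=\min_i\varphi_i(l,r)$. We call it the \emph{product} $D_1\cdots D_p$. The product is associative.
\end{lemma}
\begin{proof}
Let $p=2$ and $f=\min(\varphi_1,\varphi_2)$. Put $\delta=\varphi_2-\varphi_1$, so that
\[
\delta(l,r)=|\{(s,e)\in D_1:s>l,\ e>r\}|-|\{(s,e)\in D_2:s\le l,\ e\le r\}|.
\]
Increasing $l$ or $r$ by one lowers $\delta$ by zero or one. Consider the mixed difference
\[
f^\square(s,e)=f(s-1,e)-f(s,e)-f(s-1,e-1)+f(s,e-1),
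\]
and note that $\varphi_i^\square$ is the indicator function of $D_i$. If $\delta(s,e)\ge0$, then $f=\varphi_1$ at all four arguments. If $\delta(s-1,e-1)\le0$, then $f=\varphi_2$ at all four. In the remaining case we call $(s,e)$ a \emph{turning pair}, and necessarily
\[
\delta(s-1,e-1)=1,\qquad \delta(s-1,e)=\delta(s,e-1)=0,\qquad\delta(s,e)=-1.
\]
Then $\delta^\square(s,e)=0$, so $(s,e)$ lies in neither factor, and $f=\varphi_1+\min(0,\delta)$ gives $f^\square(s,e)=1$.

Thus $f^\square$ is the indicator function of a set $D$ consisting of the turning pairs and some pairs of the factors. Since $f$ vanishes for large $l$ and for small $r$, summing shows that $f(l,r)$ counts the pairs of $D$ with $s>l$ and $e\le r$. Finally, $f(l,\infty)=\varphi_2(l,\infty)$ and $f(-\infty,r)=\varphi_1(-\infty,r)$ are the sums of the marginals of the factors. So $D$ uses each of their starts and ends exactly once, and no others.

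For general $p$, replacing two consecutive factors by their product replaces $\varphi_i$ and $\varphi_{i+1}$ by their minimum and leaves the other functions in~\eqref{eq:phi} unchanged. Both claims follow by induction.
\end{proof}

The map $(s,e)\mapsto(-e,-s)$ sends a product to the product of the images in reverse order, as one sees from~\eqref{eq:phi}. Every statement about ends thus has a \emph{mirror} statement about starts.

\begin{lemma}\label{lem:small}
Suppose that the factors have $m$ pairs in total, with coordinates in $[m]$. Their product can be computed in $O(p+m\log 2p)$ time. If $m\le6g$, it can be computed in $O(p+m)$ time, using a table that is built once in $O(n)$ time.
\end{lemma}
\begin{proof}
Store each diagram as two lists of its pairs, one by increasing start and one by decreasing end. To multiply two diagrams, we move a point $(l,r)$ from $(-\infty,\infty)$ while keeping $\delta(l,r)=0$. Let $s$ be the smallest start above $l$, and $e$ the largest end at most $r$.
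\begin{enumerate}
\item If moving $l$ to $s$ does not change $\delta$, make this move and output $s$ with its old partner.
\item Otherwise, if moving $r$ to $e-1$ does not change $\delta$, make this move and output $e$ with its old partner.
\item Otherwise $(s,e)$ is a turning pair. Make both moves and output it in both lists.
\end{enumerate}
When no start or no end remains, the formula for $\delta$ shows that the other move is available. In the first case $\delta(s-1,r)=\delta(s,r)=0$, so by monotonicity $s$ lies in no turning pair, and it does keep its partner. The second case is symmetric. Each test needs only $l$, $r$, and the pairs at the heads of the four input lists. Multiplying consecutive factors two at a time, in $\lceil\log p\rceil$ rounds, gives the first bound.

Now let $m\le6g$, so that a pair takes $O(L)$ bits. Discard the empty factors. In each round, concatenate the lists of the odd-numbered factors, with separators, and do the same for the even-numbered factors. The round is then a run of $O(m)$ steps of a fixed machine with $O(L)$ bits of state. It reads four lists from left to right and writes the four lists of the next round.

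The outcome of $b=\lfloor\varepsilon L\rfloor$ consecutive steps depends only on the state and on the next $b+1$ entries of each list. For a small enough constant $\varepsilon>0$ these take at most $\frac12\log n$ bits, so all outcomes can be tabulated in $O(n)$ time. With the lists packed into words, a round takes $O(1+m/L)$ time. There are $O(\min(m,L))$ rounds, and packing and unpacking take $O(m)$ time.
\end{proof}

\subsection{Thresholds}

Let $D=D_1\cdots D_p$. For $0\le t\le p$, define
\[
\delta_t=\min_{i>t}\varphi_i-\min_{i\le t}\varphi_i,
\qquad
\tau_t(l)=\inf\{r\in\mathbb Z:\delta_t(l,r)\le0\},
\]
where $\delta_0=\tau_0=-\infty$ and $\delta_p=\tau_p=\infty$. We call the $\tau_t(l)$ \emph{thresholds}. They tell us on which side of $l$ the partner of an end lies.

\begin{lemma}\label{lem:threshold}
The function $\delta_t$ is non-increasing in both arguments, and $\tau_t(l)$ is non-increasing in $l$ and non-decreasing in $t$. If an end $e$ has partner $s'$ in $D_i$ and partner $s$ in $D$, then
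\[
s>l\quad\Longleftrightarrow\quad e\le\tau_{i-1}(l)\ \text{ or }\ \bigl(s'>l\text{ and }e\le\tau_i(l)\bigr).
\]
\end{lemma}
\begin{proof}
Increasing $r$ by one adds one to a prefix of the sequence $\varphi_1,\dots,\varphi_p$. Increasing $l$ by one subtracts one from a suffix. Neither operation can increase $\delta_t$. Since $\delta_t$ is non-decreasing in $t$, the monotonicity claims follow.

Put $t=i$ if $s'>l$, and $t=i-1$ otherwise. Passing from $r=e-1$ to $r=e$ adds one exactly to $\varphi_1,\dots,\varphi_t$. We have $s>l$ if and only if this raises the minimum, so
\begin{equation}\label{eq:test}
s>l\quad\Longleftrightarrow\quad\delta_t(l,e-1)\ge1\quad\Longleftrightarrow\quad e\le\tau_t(l).
\end{equation}
Together with $\tau_{i-1}(l)\le\tau_i(l)$, this is the claim.
\end{proof}

A diagram is \emph{accessible} if its coordinates have $O(\log n)$ bits and we can evaluate any $D(l,r)$ in $\poly(H)$ time. For $\poly(H)$ accessible factors, the product is accessible, and binary search finds any threshold in $\poly(H)$ time.

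\subsection{Computing a product inside a box}

Consider a \emph{box} $Z=(l_1,l_2]\times(r_1,r_2]$. A start is \emph{low} if it is at most $l_1$ and \emph{high} if it exceeds $l_2$. An end is low if it is at most $r_1$ and high if it exceeds $r_2$. The starts and ends of the pairs in $D\cap Z$ are \emph{live}. The \emph{annotation} of a live coordinate names the factor that contains it and its partner in that factor. If this partner is low or high, the annotation need only say which.

\begin{lemma}\label{lem:box}
Let $D$ be the product of $p\le\poly(H)$ accessible diagrams, and let $q=|D\cap Z|$. Given the sorted lists of live starts and live ends with their annotations, we can compute $D\cap Z$ in $O(qL)+\poly(H)$ time. If $q\le g$, the time is $O(q)+\poly(H)$.
\end{lemma}
\begin{proof}
The set $D\cap Z$ is determined by the mixed differences of $\min_i\varphi_i$ on $\bar Z=[l_1,l_2]\times[r_1,r_2]$. We construct factors with at most $6q$ pairs that give the same mixed differences.

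\emph{Moving the other coordinates out.}
Let $e\in(r_1,r_2]$ be an end that is not live, so its partner in $D$ is high or low. For $l\in[l_1,l_2]$, let $t$ be as in~\eqref{eq:test}. The value of $e$ enters~\eqref{eq:phi} only by contributing one to each of $\varphi_1,\dots,\varphi_t$ when $r\ge e$.
\begin{itemize}
\item If the partner is high, replace $e$ in its factor by an unused low value. On $\bar Z$, this adds one to $\varphi_1,\dots,\varphi_t$ where $r<e$. There $\delta_t\ge1$, by~\eqref{eq:test} and monotonicity, so the minimum grows by exactly one.
\item If the partner is low, replace $e$ by an unused high value. On $\bar Z$, this subtracts one from $\varphi_1,\dots,\varphi_t$ where $r\ge e$. There $\delta_t(l,r)\le\delta_t(l,e)=\delta_t(l,e-1)-1\le-1$, so the minimum does not change.
\end{itemize}
In both cases, the differences $D(s-1,r)-D(s,r)$ and $D(l,e')-D(l,e'-1)$ for $e'\ne e$ are preserved on $\bar Z$. Hence $D\cap Z$ is preserved, and every other coordinate that is still to be moved keeps a low or a high partner as before. We can therefore make these moves for all such ends, one after another, and then the mirror moves for the starts. Afterwards every coordinate is live, low, or high.

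\emph{Finding the result of the moves.}
We do not perform the moves individually. By Lemma~\ref{lem:threshold}, what happens to an end of $D_i$ depends only on how its partner in $D_i$ compares with $l_1,l_2$, and on how the end compares with $r_1,r_2$ and four thresholds. The mirror statement holds for starts. So $O(1)$ horizontal and vertical lines cut the plane into rectangles, in each of which all pairs of the original $D_i$ are treated alike.

By counting in these rectangles, we find in $\poly(H)$ time the number $u_i$ of pairs of $D_i$ that become (high, high) and the number $v_i$ that become (low, low). From the annotations we find, in constant time each, the $q_i$ pairs of $D_i$ that have a live coordinate. Note that $\sum_iq_i\le2q$. The remaining pairs become (high, low) or (low, high), and on $\bar Z$ they add the same constant to every $\varphi_i$.

\emph{Shrinking the offsets.}
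Let $\psi_i$ be the function~\eqref{eq:phi} formed from the pairs with a live coordinate only. On $\bar Z$, up to a common constant, we now have
\[
\varphi_i=\psi_i+\gamma_i,\qquad\text{where }\gamma_1=0\text{ and }\gamma_{i+1}=\gamma_i+u_i-v_{i+1}.
\]
For adjacent indices $i,i'$ we have $|\psi_i-\psi_{i'}|\le q_i+q_{i'}$. So replacing $\gamma_i$ by $\min(\gamma_i,\gamma_{i'}+q_i+q_{i'})$ does not change $\min_i(\psi_i+\gamma_i)$. After one sweep of such replacements in each direction, $|\gamma_{i+1}-\gamma_i|\le q_i+q_{i+1}$ for all $i$.

We realize the new offsets by at most $4q$ extra pairs. If $\gamma_{i+1}\ge\gamma_i$, add $\gamma_{i+1}-\gamma_i$ pairs (high, high) to factor $i$. Otherwise add $\gamma_i-\gamma_{i+1}$ pairs (low, low) to factor $i+1$. Together with the pairs that have a live coordinate, this makes at most $6q$ pairs. Replace their coordinates by ranks, ordering the low ones and the high ones arbitrarily, and apply Lemma~\ref{lem:small}. Both bounds follow, since $\log 2p=O(L)$.
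\end{proof}

\section{Structure of window matchings}\label{sec:structure}

From now on the $x$-coordinates are distinct integers in $[n]$. By adding isolated points, we may assume that $n$ is a power of two. Split the point set recursively into halves by horizontal lines, and call the resulting sets \emph{blocks}. A block of $2^h$ points has \emph{height} $h$. For each block $P$ we construct a diagram $\Pi_P$, whose starts are $x$-coordinates of blue points of $P$ and whose ends are $x$-coordinates of red points of $P$, such that
\begin{equation}\label{eq:pi}
\nu_P(l,r)=\Pi_P(l,r)\qquad\text{for all integers }0\le l,r\le N.
\end{equation}
Every pair of such a diagram has $s<e$, because $\nu_P(s-1,e)\ge1$. For a single point, $\Pi_P$ is empty.

\subsection{Wires}

Let $P$ have lower half $P^\dn$ and upper half $P^\up$, and abbreviate $\nu^\dn=\nu_{P^\dn}$ and $\nu^\up=\nu_{P^\up}$. Each lower blue point and each upper red point gives a \emph{wire} $(s_j,e_j)$, indexed by the $x$-coordinate $j$ of the point.
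\begin{itemize}
\item For a lower blue point, $s_j=j$, and $e_j$ is the partner of $j$ in $\Pi_{P^\dn}$. If there is none, $e_j$ is the \emph{dummy} value $N+j$.
\item For an upper red point, $e_j=j$, and $s_j$ is the partner of $j$ in $\Pi_{P^\up}$. If there is none, $s_j$ is the dummy value $-j$.
\end{itemize}
The starts are distinct, the ends are distinct, and $-N\le s_j\le j\le e_j\le2N$. For an interval $I$, let $C_I$ be the product of the one-pair diagrams $\{(s_j,e_j)\}$ with $j\in I$, in increasing order of $j$. Put $C=C_{(0,N]}$.

Let $\beta(l,a)$ count the lower blue points in the window $(l,a]$, and let $\rho(a,r)$ count the upper red points in $(a,r]$. By~\eqref{eq:pi} for the two halves, for $0\le l,a,r\le N$,
\begin{equation}\label{eq:wires}
\begin{aligned}
|\{j\le a:s_j>l\}|&=\beta(l,a)+\nu^\up(l,a),\\
|\{j>a:e_j\le r\}|&=\rho(a,r)+\nu^\dn(a,r).
\end{aligned}
\end{equation}
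For fixed $l$ and $r$, let $w(a)$ be the sum of these two quantities.

\begin{lemma}\label{lem:recurrence}
For $0\le l,r\le N$ we have $\nu_P(l,r)=\min_a w(a)=C(l,r)$. Hence the pairs of $C$ without a dummy coordinate form a diagram $\Pi_P$ satisfying~\eqref{eq:pi}.
\end{lemma}
\begin{proof}
The function~\eqref{eq:phi} that belongs to the wire $j$ equals $\min(w(j-1),w(j))$, so $C(l,r)=\min_aw(a)$. If $l\ge r$, then $w(l)=0$ and we are done. Otherwise the minimum is attained at some $a\in[l,r]$, because $w$ is non-increasing for $a\le l$ and non-decreasing for $a\ge r$.

For $a\in[l,r]$, take the following four sets:
\begin{itemize}
\item all lower blue points in $(l,a]$, and a minimum vertex cover of the upper points in $(l,a]$;
\item all upper red points in $(a,r]$, and a minimum vertex cover of the lower points in $(a,r]$.
\end{itemize}
They have $w(a)$ points in total, and they cover every edge of the window. Indeed, an edge within $P^\up$ has its red point to the right of $a$ or lies in $(l,a]$. An edge within $P^\dn$ has its blue point in $(l,a]$ or lies in $(a,r]$. Any other edge joins a lower blue point to an upper red point further right, so the former is in $(l,a]$ or the latter is in $(a,r]$. Thus $\nu_P(l,r)\le w(a)$.

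Conversely, take a minimum vertex cover of the window. Let $a$ be the largest $x$-coordinate of an upper red point of the window outside the cover, or $a=l$ if there is none. The cover contains all upper red points in $(a,r]$. It also contains all lower blue points in $(l,a]$, since the point at $a$ dominates them. In addition it covers the edges among the upper points in $(l,a]$ and among the lower points in $(a,r]$. These four sets of points are disjoint, so the cover has at least $w(a)$ points.
\end{proof}

\begin{lemma}\label{lem:local}
Let $a\le m\le b$. The diagrams $C_{(a,b]}$ and $C_{(m,b]}$ have the same pairs with start above $m$. The diagrams $C_{(a,b]}$ and $C_{(a,m]}$ have the same pairs with end at most $m$.
\end{lemma}
\begin{proof}
In $C_{(a,b]}=C_{(a,m]}C_{(m,b]}$, the first factor has no start above $m$. So for $l\ge m$ we have $\varphi_2=C_{(m,b]}(l,r)\le C_{(m,b]}(-\infty,r)=\varphi_1$. This proves the first claim, and the second is its mirror.
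\end{proof}

\subsection{Spanning pairs}

The \emph{full tree} has the interval $(0,N]$ as its root. Each node of length more than one is split into $H$ equal children, so the depth is $L$. We write a node as $K=(\ell_K,r_K]$, call $\ell_K$ and $r_K$ its \emph{boundaries}, and denote its parent by $\hat K$. We abbreviate $\nu_P(K)=\nu_P(\ell_K,r_K)$. The same full tree is used for all blocks.

For a block $P$ with at least two points, the \emph{spanning pairs} of $K$ are
\[
\Omega_K=\{(s,e)\in C_K:s\le\ell_K,\ e>r_K\},
\]
and $\Delta(P,K)$ denotes their number.

\begin{lemma}\label{lem:telescope}
We have $\Delta(P,K)=\nu_P(K)-\nu^\dn(K)-\nu^\up(K)$. The sum of $\Delta(P,K)$ over all blocks $P$ and all nodes $K$ of the full tree is at most $(L+1)n/2$.
\end{lemma}
\begin{proof}
By inclusion and exclusion, for all $l$ and $r$,
\begin{equation}\label{eq:ie}
|\{(s,e)\in C_K:s\le l,\ e>r\}|=|C_K|-C_K(l,\infty)-C_K(-\infty,r)+C_K(l,r).
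\end{equation}
Take $(l,r)=(\ell_K,r_K)$, and write $\beta=\beta(l,r)$ and $\rho=\rho(l,r)$. Then $|C_K|=\beta+\rho$. By~\eqref{eq:wires}, the two marginals are $\beta+\nu^\up(K)$ and $\rho+\nu^\dn(K)$. By Lemmas~\ref{lem:local} and~\ref{lem:recurrence}, $C_K(l,r)=C(l,r)=\nu_P(K)$. This proves the formula.

For fixed $K$, the sum over all blocks telescopes to the size of a maximum matching among all input points in the window $K$. These sizes add up to at most $n/2$ on each of the $L+1$ levels.
\end{proof}

\section{Merging two blocks}\label{sec:merge}

We process the blocks by increasing height, keep each one sorted by $x$-coordinate, and retain everything we compute. A block is \emph{indexed} if it has at most $g$ points or its height is a multiple of $L$. For an indexed block, we build the structure of Fact~\ref{fact:count} on $\Pi_P$ as soon as $\Pi_P$ is known. We account for that cost in Section~\ref{sec:together}. This section proves the following lemma.

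\begin{lemma}\label{lem:merge}
Let $P$ be a block of $k\ge2$ points, and suppose that all smaller blocks have been processed. Then $\Pi_P$ can be computed in time $O\bigl(k+L\sum_K\Delta(P,K)\bigr)$.
\end{lemma}

In $O(k)$ time we construct the wires, and the rank of each start among the starts and of each end among the ends. If $k\le g$, Lemma~\ref{lem:small} now gives $C$. So assume $k>g$.

\paragraph{The pruned tree.}
Keep the root of the full tree, and the children of every node that contains more than $g$ of the $x$-coordinates of $P$. From here on, nodes and leaves refer to this \emph{pruned tree}. Its leaves partition $(0,N]$. Each contains at most $g$ wire indices, at most $g$ starts, and at most $g$ ends, and we store with each of these its leaf.

The pruned tree has $O(HLk/g)$ nodes. We choose the constant $c$ in $g=H^c$ so large that this number, multiplied by any of the $\poly(H)$ bounds below, is $O(k)$. Work of $\poly(H)$ per node is therefore \emph{negligible}.

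\paragraph{Classification.}
We use the following operation several times. We are given $O(k)$ starts or ends, divided into $O(k)$ numbered classes. Each class has a sorted list of numbers, and the lists have total length $O(k)$. We want the position of each coordinate in the list of its class. Radix sorting by class and rank, and then merging, finds all positions in $O(k)$ time. We call this a \emph{classification}.

\subsection{Evaluating the partial products}

For every leaf $X$, compute $C_X$ by Lemma~\ref{lem:small}, extract $\Omega_X$, and build the structure of Fact~\ref{fact:count} on both. Keep the starts and the ends of $C_X$ in sorted lists. One radix sort supplies the ranks within all leaves, so this takes $O(k)$ time.

We say that the leaves are now \emph{ready}. An internal node $K$ is ready when its children are ready and $\Omega_K$ is stored in the structure of Fact~\ref{fact:count}. All nodes of a block become ready in the next subsection, so we may assume this for the smaller blocks.

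\begin{lemma}\label{lem:access}
If $K$ is ready, then $C_K$ is accessible.
\end{lemma}
\begin{proof}
Suppose first that the values of $\nu^\dn$ and $\nu^\up$ are available. For $0\le l,r\le N$, the marginals $C_K(l,\infty)$ and $C_K(-\infty,r)$ follow from~\eqref{eq:wires} with $a=\ell_K$ and $a=r_K$, where $\beta$ and $\rho$ are found by binary search. For other $l$ and $r$, we clip them to $[0,N]$ and count the dummy coordinates separately. This is again a binary search, since the dummy values are monotone in $j$. To evaluate $C_K(l,r)$, we distinguish three cases.
\begin{enumerate}
\item If $l\ge r_K$ or $r\le\ell_K$, the value is zero.
\item If $l\le\ell_K$ and $r\ge r_K$, we use~\eqref{eq:ie}. Its left side counts pairs of $\Omega_K$ only.
\item Otherwise $l$ or $r$ lies strictly between the boundaries of $K$. At a leaf we query the stored structure. At an internal node we apply~\eqref{eq:phi} to the children, recursively.
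\end{enumerate}
The third case occurs at most twice per level. So we spend $\poly(H)$ time, apart from the calls to $\nu^\dn$ and $\nu^\up$.

A call to an indexed block is one counting query. A call to any other block is answered by the same procedure at the root of that block's pruned tree, by Lemma~\ref{lem:recurrence}. The calls reach indexed blocks within $L$ levels, so they involve at most $2H$ blocks. It remains to bound the number of different arguments.

For an integer $x\in[0,N]$, let $S(x)$ consist of $0$, $N$, and the boundaries of all children of those nodes of the full tree that have $x$ strictly between their boundaries. Then $x\in S(x)$ and $|S(x)|=O(HL)$. If $a$ is a boundary of a child of a node $J$, then $a$ can lie strictly inside only $J$ and its ancestors. Hence $a\in S(x)$ implies $S(a)\subseteq S(x)$.

Let $S=S(l)\cup S(r)\cup S(\ell_K)\cup S(r_K)$, with $l$ and $r$ clipped to $[0,N]$. By the property just shown, every call at every depth has both arguments in $S$. We store the answers during the evaluation, and so carry out at most $2H|S|^2\le\poly(H)$ calls.
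\end{proof}

\subsection{Computing the spanning pairs}

Write $\Delta=\sum_K|\Omega_K|$, with the sum taken over the pruned tree.

\begin{lemma}\label{lem:ready}
All nodes can be made ready in $O(k+L\Delta)$ time.
\end{lemma}
\begin{proof}
We work from the leaves up. Let $K$ have ready children $K_1,\dots,K_H$. Then $\Omega_K$ is the part of $C_K=C_{K_1}\cdots C_{K_H}$ in the box $(-2N,\ell_K]\times(r_K,2N]$. We prepare the input of Lemma~\ref{lem:box}.

Let $e>r_K$ be an end of $C_{K_i}$, with partner $s'$ in that factor. By Lemma~\ref{lem:threshold}, it is live if and only if
\[
e>\tau_i(\ell_K),\qquad\text{or}\qquad s'\le\ell_K\ \text{ and }\ \tau_{i-1}(\ell_K)<e\le\tau_i(\ell_K).
\]
The ends of the first kind form a suffix of the sorted list of each leaf below $K_i$. We collect them in constant time per leaf and per live end. For an end of the second kind we have $(s',e)\in\Omega_{K_i}$, so we find these by scanning $\Omega_{K_i}$. The scan also gives the annotations: a live end either occurs in $\Omega_{K_i}$ with its partner, or has $s'>\ell_{K_i}\ge\ell_K$, in which case $s'$ is high. The mirror procedure finds the live starts.

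We sort both lists by rank, in $L$ passes of radix sort with base $H$. We then apply Lemma~\ref{lem:box} and Fact~\ref{fact:count}. These steps take $O(L|\Omega_K|)+\poly(H)$ time. Over the whole tree, each set $\Omega_{K_i}$ is scanned $O(1)$ times, and each leaf is visited $O(L)$ times, which is negligible.
\end{proof}

Any union $I$ of consecutive leaves is a disjoint union of $O(HL)$ nodes. So all the diagrams $C_I$ for such intervals are now accessible.

\subsection{Locating partners}

Let $X$ be a leaf contained in a node $W$. The \emph{fan} of $X$ in $W$ consists of $X$ and the nodes $K\subsetneq W$ with $X\subseteq(\ell_{\hat K},\ell_K]$, in order from left to right. These are the right siblings along the path from $X$ up to $W$. The fan has $O(HL)$ members, and they partition $(\ell_X,r_W]$. By Lemma~\ref{lem:local}, the pairs of $C_W$ with start in $X$ are those of the product of the $C_K$ over the fan. To compute them by Lemma~\ref{lem:box}, we must first find out which ends have their partner in $X$.

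For a coordinate $z\in\{s_j,e_j\}$ and a node $K\ni j$, let $\pi_K(z)$ be the partner of $z$ in $C_K$. If $K$ is not the root, we give $z$ one of three types at $K$:
\[
\begin{array}{l|ccc}
 &\text{inner}&\text{near}&\text{far}\\\hline
\text{end }e&\pi_K(e)>\ell_K&\ell_{\hat K}<\pi_K(e)\le\ell_K&\pi_K(e)\le\ell_{\hat K}\\
\text{start }s&\pi_K(s)\le r_K&r_K<\pi_K(s)\le r_{\hat K}&\pi_K(s)>r_{\hat K}
\end{array}
\]
The \emph{profile of $z$ below $W$} describes the nodes $K$ with $j\in K\subsetneq W$. It consists of an $L$-bit mask marking the levels at which $z$ is far, and a list of the nodes at which $z$ is near, each with the value $\pi_K(z)$.

\begin{lemma}\label{lem:locate}
Suppose that each of some ends $e=e_j$ comes with one node $W\ni j$ and its profile below $W$, and that the lists in these profiles have total length $m$. In $O(k+m)$ time we can decide for each of them whether $\pi_W(e)\in W$. If so, we also find the leaf $X$ containing $\pi_W(e)$, and the annotation of $e$ for the fan of $X$ in $W$ and any box with first side $X$.
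\end{lemma}
\begin{proof}
For nodes $K\subseteq W$, let $\tau_1^{K,W}$ and $\tau_2^{K,W}$ be the thresholds of the three-factor product $C_W=C_{(\ell_W,\ell_K]}\,C_K\,C_{(r_K,r_W]}$. If $j\in K$, Lemma~\ref{lem:threshold} gives
\begin{equation}\label{eq:locate}
\pi_W(e)>l\quad\Longleftrightarrow\quad e\le\tau_1^{K,W}(l)\ \text{ or }\ \bigl(\pi_K(e)>l\text{ and }e\le\tau_2^{K,W}(l)\bigr).
\end{equation}
Let $Y$ be the leaf containing $j$. By Lemma~\ref{lem:local}, $\pi_W(e)\le r_Y$. The interval $(\ell_W,r_Y]$ is partitioned into $Y$ and the intervals $(\ell_{\hat K},\ell_K]$ with $Y\subseteq K\subsetneq W$. We first find the part that contains $\pi_W(e)$, if any, and then the leaf.

\emph{Finding the part.}
It suffices to apply~\eqref{eq:locate} with $(K,l)=(Y,\ell_Y)$, and with $l=\ell_{\hat K}$ for each $K$ such that $Y\subseteq K\subsetneq W$. Let the class of $e$ consist of $Y$, $W$, the mask of $e$, and the truth value of $\pi_Y(e)>\ell_Y$, which we know from $C_Y$. There are $2^L=H$ masks, and so $\poly(H)$ classes per leaf. Within a class, the outcomes of all the tests depend only on the position of $e$ among $O(L)$ thresholds. Computing these thresholds, and the answer for each position, is negligible. One classification then gives the answers for all ends. If the part is $Y$, then $X=Y$ and the annotation is read from $C_Y$.

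\emph{Finding the leaf.}
Suppose that the part is $(\ell_{\hat K},\ell_K]$, and let $(K,W)$ be the new class of $e$. For each class, compute $\tau_1^{K,W}(\ell_X)$ and $\tau_2^{K,W}(\ell_X)$ for all leaves $X\subseteq(\ell_{\hat K},\ell_K]$. A leaf occurs in $O(HL^2)$ classes, so this is negligible.

Order these leaves from left to right, and put $l=\ell_X$ in~\eqref{eq:locate}. Each of the three inequalities on the right holds for a prefix of the leaves, because thresholds are non-increasing in $l$. Two classifications give the prefixes for the two threshold inequalities. The prefix for $\pi_K(e)>\ell_X$ comes from the profile. It contains every leaf if $e$ is inner at $K$, contains none if $e$ is far, and ends at the leaf of $\pi_K(e)$ if $e$ is near. So we know the prefix on which $\pi_W(e)>\ell_X$, and its last leaf is the one we want.

The member of the fan of $X$ that contains $j$ is $K$. The partner $\pi_K(e)$ is high if $e$ is inner at $K$, low if $e$ is far, and known if $e$ is near. This is the annotation.
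\end{proof}

\subsection{Computing the product}

We apply Lemma~\ref{lem:locate} twice. The spanning pairs give the profile of an end for as long as the end lies outside the node. From this we obtain the complete profiles of the starts, and those give $C$.

The \emph{home} of a coordinate $z\in\{s_j,e_j\}$ is the leaf containing $j$ if that leaf also contains $z$. Otherwise it is the largest node that contains $j$ but not $z$. We find all homes by classification, using the leaf of $j$ as the class and the boundaries of the nodes containing that leaf as its list.

For a node $W$ other than the root, let
\[
\Gamma_W=\{(s,e)\in C_W:s\in W,\ r_W<e\le r_{\hat W}\}.
\]
An end can occur in $\Gamma_W$ only if $W$ is its home, so $\sum_W|\Gamma_W|\le k$.

\begin{lemma}\label{lem:gamma}
All sets $\Gamma_W$, and the profiles of all starts below the root, can be computed in $O(k+\Delta)$ time.
\end{lemma}
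\begin{proof}
For every non-root node $W$ and every leaf $X\subseteq W$, we apply Lemma~\ref{lem:box} to the fan of $X$ in $W$ and the box $X\times(r_W,r_{\hat W}]$. The outputs for a given $W$ make up $\Gamma_W$. We need the live coordinates of these boxes, with annotations.

\emph{Live ends.}
Consider an end $e=e_j\le N$ with home $W$ and $e>r_W$. At every node $K$ with $j\in K\subsetneq W$ we have $e>r_K$, so $e$ is inner unless it occurs in $\Omega_K$. One scan of all spanning pairs therefore gives the profiles of all these ends below their homes. Lemma~\ref{lem:locate} finds the box, if any, in which each of them is live, and its annotation.

\emph{Live starts.}
Consider a start $s=s_j$ that lies in a leaf $X$ and has home $K$. For every node $W$ containing both $s$ and $j$, the member of the fan of $X$ in $W$ that contains $j$ is $K$. If $K=X$ or $s$ occurs in $\Omega_K$, we know $\pi_K(s)$. Otherwise $s\le\ell_K$ and the pair of $s$ is not spanning, so $\pi_K(s)\le r_K\le r_W$ is low. In both cases we have the annotation of $s$. After one classification, we also know the position of $\pi_K(s)$ among the right boundaries of the nodes containing $K$.

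Let the class of $s$ consist of $X$, $K$, and this position. There are $\poly(H)$ classes per leaf. Apply the mirror of~\eqref{eq:locate} to compare $\pi_W(s)$ with $r_W$ and with $r_{\hat W}$, for each non-root node $W$ containing $s$ and $j$. Within a class, the outcomes depend only on the position of $s$ among $O(L)$ thresholds. For each class and each position, we precompute the mask of the nodes $W$ at which $s$ is far and the list of those at which it is near. This is negligible, and one classification assigns the results to the starts. The start $s$ is live in the box of $X$ and $W$ exactly when it is near at $W$.

\emph{The boxes.}
There are at most $k$ live starts and $k$ live ends over all boxes, and one radix sort orders them within their boxes. Each box contains at most $g$ pairs, because their starts lie in one leaf. There are at most $L$ boxes per leaf. So the second bound of Lemma~\ref{lem:box} gives all the $\Gamma_W$ in $O(k)$ time.

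\emph{The profiles.}
Let $s=s_j$ be any start, and let $W\ni j$ be a non-root node. If $s\notin W$, then $s$ is inner at $W$ unless it occurs in $\Omega_W$, where we can read its partner. If $s\in W$, we found its type above, and if it is near, its partner is in $\Gamma_W$. The lists in the profiles have total length at most $k+\Delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:merge}]
We first apply Lemmas~\ref{lem:ready} and~\ref{lem:gamma}. For each leaf $Y$, we then compute the pairs of $C$ with end in $Y$. By Lemma~\ref{lem:local}, they are the pairs in the box $(-2N,N]\times Y$ of the product over the mirror fan of $Y$ in the root. This fan consists of the nodes $K$ with $Y\subseteq(r_K,r_{\hat K}]$, followed by $Y$.

We know the profile of every start below the root. So the mirror of Lemma~\ref{lem:locate} gives the live starts of all these boxes, with annotations, in $O(k+\Delta)$ time. The live ends are all the ends in $Y$. The factor containing such an end is $C_K$, where $K$ is its home. Its partner there is found in $C_Y$ if $K=Y$, and in $\Gamma_K\cup\Omega_K$ otherwise.

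Each box contains at most $g$ pairs, and together they contain at most $k$. After one radix sort, Lemma~\ref{lem:box} computes them in $O(k)$ time. Discarding the pairs with a dummy start leaves $\Pi_P$, by Lemma~\ref{lem:recurrence}. The total time is $O(k+L\Delta)$, and $\Delta\le\sum_K\Delta(P,K)$.
\end{proof}

\section{Putting the pieces together}\label{sec:together}

\thmWindows*
\begin{proof}
Sort the points, replace the coordinates by ranks, and build the table of Lemma~\ref{lem:small}. Then process all blocks by Lemma~\ref{lem:merge}. Their sizes add up to $O(n\log n)$, and Lemma~\ref{lem:telescope} gives
\[
L\sum_P\sum_K\Delta(P,K)\le L(L+1)\,n/2=O(n\log n).
\]
The counting structures for indexed blocks of at most $g$ points take $O(n)$ time per height. The other indexed blocks occur at $O(L)$ heights and take $O(nL)$ time per height. Both contributions are $O(n\log n)$.

By~\eqref{eq:pi}, once its arguments are converted to ranks, a query counts the pairs of the final diagram in a quadrant. A standard range counting structure~\cite{Cha88}, built in $O(n\log n)$ time, does this in $O(\log n)$ time.

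To list a minimum vertex cover for a window $(l,r]$, scan the wires to find an $a\in[l,r]$ that minimizes $w(a)$. Output the lower blue points in $(l,a]$ and the upper red points in $(a,r]$. Then recurse on $P^\up$ with the window $(l,a]$ and on $P^\dn$ with the window $(a,r]$. The proof of Lemma~\ref{lem:recurrence} shows that the result is a minimum cover. Each block is scanned once, so this takes $O(n\log n)$ time.
\end{proof}

\thmObjects*
\begin{proof}
Sort the endpoints, build the $O(n)$ points of Section~\ref{sec:reduction} together with their helpers, and apply Theorem~\ref{thm:windows}. Try one position $\theta$ in each of the $2n+1$ pieces into which the endpoints cut the line. A sweep maintains $|\mathcal T_\theta|$. Lemma~\ref{lem:quadrant} gives $\nu(Q_\theta)$ from one window query and one range counting query for $|F|$. By Lemma~\ref{lem:sweep}, the largest value of $|\mathcal T_\theta|-\nu(Q_\theta)$ is the size of a maximum clique. For a best $\theta$, we list a minimum vertex cover for its window and restrict it to $Q_\theta$. The objects of $\mathcal T_\theta$ with no point in this cover form a maximum clique.
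\end{proof}

\thmArcs*
\begin{proof}
Apply Theorem~\ref{thm:objects} to the convex hulls of the arcs.
\end{proof}

\corLIS*
\begin{proof}
Replace the entries by their ranks $a_1,\dots,a_n$, giving the later of two equal entries the smaller rank. As in~\cite[Section~8]{MPS26}, we use one point of each color per entry: a red point $(2i-1,-2a_i)$ and a blue point $(2i,1-2a_i)$. The red point of $j$ dominates the blue point of $i$ exactly when $i<j$ and $a_i>a_j$. This relation is a partial order whose antichains are the increasing subsequences. By Fact~\ref{fact:dilworth}, the answer for the positions $l+1,\dots,r$ is $r-l-\nu_P(2l,2r)$, and Theorem~\ref{thm:windows} applies.
\end{proof}

\end{document}
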